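\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\da{\downarrow}
\def\M{\mathbb{M}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\ol{\overline}
\def\acl{\operatorname{acl}_\sigma}
\def\Aut{\operatorname{Aut}}
\def\Out{\operatorname{Out}}
\def\Gal{\operatorname{Gal}}
\def\Hom{\operatorname{Hom}}

\title{The independence theorem for fields with commuting automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the bases over which the independence theorem holds for fields with commuting automorphisms.
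Hyttinen and Kangas proved this theorem under a niceness hypothesis.
They asked whether the hypothesis can be dropped, and whether some base makes it automatic.
With two or more automorphisms, both answers are negative.
We show that the unrestricted theorem holds over a model $A$ if and only if the algebraic closure of the monster model is generated by the monster and the algebraic closure of $A$.
In that case $k$-amalgamation holds over $A$ for every $k$, and otherwise it fails for every $k\ge 3$.
All existentially closed models are of the first kind.
Over an arbitrary base, we find the weakest hypothesis that can replace niceness, and we compute the Lascar strong types and the Lascar group.
The characterisation extends to actions of virtually polycyclic groups, but not to all groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent
A field with $n$ commuting automorphisms is a field on which the group $\Z^n$ acts.
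When $n=1$, the existentially closed ones are the models of ACFA.
Z.~Chatzidakis and E.~Hrushovski proved a Generalised Independence Theorem for them: over an algebraically closed difference field, coherent systems of independent types in any number of tuples can be amalgamated \cite[(1.9)]{CH}.
When $n\ge2$, there is no model companion (a result of Hrushovski, see \cite{Ki}), and the automorphisms need not have commuting extensions to the algebraic closure.

T.~Hyttinen and K.~Kangas \cite{HK} introduced \emph{FCA-classes} to deal with this situation.
The \emph{models} of such a class are the $\Z^n$-fields that contain a fixed prime model and have no proper algebraic $\Z^n$-field extension.
There is a monster model $\M$, and independence comes from algebraic independence.
Their independence theorem \cite[Theorem 4.7]{HK} says that three compatible types $p_{12}$, $p_{13}$, $p_{23}$ of independent pairs over a model have an independent common realisation, provided that $p_{12}$ is \emph{nice}.
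They deduce that $\M$ is supersimple in the sense of \cite{BL}, and they end with two questions.
Can the niceness hypothesis be removed?
Is there a model over which every independent pair has a nice type?

In this paper, we answer both questions and determine how much amalgamation is available over each base.
Write $\ol K$ for the algebraic closure of a field $K$.
Our main result (Theorem \ref{main} and Corollary \ref{lascor}) is that the following are equivalent for a model $A$:
\begin{enumerate}[(1)]
\item the independence theorem holds over $A$, with no niceness hypothesis;
\item $k$-amalgamation holds over $A$ for some $k\ge3$;
\item every independent system over $A$, on any number of vertices, has a solution;
\item $\ol\M$ is the composite of $\M$ and $\ol A$;
\item every type over $A$ is a Lascar strong type.
\end{enumerate}
We call such models \emph{full}.
Every existentially closed model is full (Lemma \ref{ec}), so over these the whole Generalised Independence Theorem holds.
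On the other hand, if $n\ge2$, then no algebraically closed model is full.
Thus the first question has a negative answer, and Example \ref{explicit} shows this with single elements.
So does the second, in every FCA-class with $n\ge2$ (Theorem \ref{nonice}).

We also describe what happens over a base that is not full.
We give the necessary and sufficient condition on a pair of independent models for it to amalgamate with all compatible $p_{13}$ and $p_{23}$ (Theorem \ref{side}).
We identify the Lascar strong types and the Lascar group (Theorem \ref{lascar}).
For $\Z^n$, the latter is a subquotient of the automorphism group of the free pronilpotent group of rank $n$.

These descriptions are proved for actions of an arbitrary group $G$.
The equivalence of (1)--(5), and the fullness of existentially closed models, are proved for all virtually polycyclic $G$.
Some assumption on $G$ is needed for both.
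For a Pr\"ufer group, (1) does not imply (4) (Example \ref{prufer}).
For the product of $\Z$ and a free group of rank two, (1) fails over every countable existentially closed model (Example \ref{free}).

Our main tool is the group $U$ of all lifts of the action to $\ol\M$, which is a universal Frattini cover of the discrete group $G$.
Frattini covers were brought into this subject by N.~Sj\"ogren \cite{Sj}, who used the cover of the profinite completion of $G$ and treated $\Z^2$ explicitly.
\"O.~Beyarslan and P.~Kowalski \cite[Section 2]{BK} showed that his description of the absolute Galois group fails for some finitely presented groups, and we prove what we need directly.
That this Galois group is pronilpotent for every $G$ is shown by M.~Yanagawa \cite[Proposition 10.1.4]{Ya}.

The closest earlier amalgamation results are first order sufficient conditions.
D.~Hoffmann \cite[Theorem 4.21]{Ho} proved the independence theorem over models for group actions, assuming that a model companion exists and that algebraic closures split.
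For finitely generated $G$, the first assumption holds only if $G$ is finite or free \cite{Ya}.
For bounded PAC fields, higher amalgamation over elementary substructures is due to Hrushovski \cite{Hr1} and B.~Schilling \cite{Sc}.
Chatzidakis \cite{Ch} related amalgamation in general PAC fields to amalgamation in the Galois group.
Our proof of (4)$\Rightarrow$(3) follows the line of \cite{CH,Hr1}, and the main work is in the converse.
There we twist one face of a solvable system, an idea familiar from \cite{Hr2}.

Section 2 contains the group theory, and section 3 applies it to fields.
In section 4 we prove the amalgamation results, and in section 5 we treat Lascar strong types.
Section 6 contains the counterexamples.

We write $[k]=\{1,\ldots,k\}$, and $KL$ for the composite of two fields.
Homomorphisms and cocycles of topological groups are continuous.

\section{A detour through Frattini covers}

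\noindent
Fix a discrete group $G$.
We first adapt the universal Frattini cover of a profinite group (see \cite[Chapter 22]{FJ}) to extensions of $G$.

\begin{definition}
A \emph{cover} of $G$ is a topological group $E$ with an epimorphism $E\to G$ whose kernel $E_0$ is profinite.
A \emph{morphism} of covers is a homomorphism over $G$, and a \emph{subcover} is a closed subgroup that maps onto $G$.
A cover is \emph{minimal} if it has no proper subcover.
It is \emph{projective} if every morphism from it to a cover $E'$ lifts along every surjective morphism $E''\to E'$.
\end{definition}

Since $E_0$ is compact and open, images of morphisms are subcovers and bijective morphisms are isomorphisms.
By compactness and Zorn's lemma, every cover has a minimal subcover.
A morphism into a minimal cover is onto, and the image of a minimal cover is minimal.

\begin{lemma}\label{U}
There is a minimal projective cover $U$.
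It maps onto every minimal cover, and every morphism from a minimal cover to $U$ is an isomorphism.
\end{lemma}

\begin{proof}
Write $G=F/R$ with $F$ free on a set $X$.
The group $F$ acts on the profinite completion $\hat R$, and pushing out along $R\to\hat R$ gives a cover $\hat F$ with kernel $\hat R$.
Morphisms $\hat F\to E$ correspond to maps $X\to E$ over $G$, so $\hat F$ is projective.

Let $U$ be a minimal subcover of $\hat F$.
The morphisms $\hat F\to U$ form a semigroup under composition.
With the topology of pointwise convergence on $X$, it is a non-empty compact Hausdorff space, and $f\mapsto g\circ f$ is continuous for each $g$.
By the Ellis--Numakura lemma it contains an idempotent.
This idempotent is onto $U$ by minimality, so it is a retraction and $U$ is projective.

Projectivity gives a morphism from $U$ to any cover.
If $E$ is minimal, a morphism $E\to U$ is onto and hence has a section, which is onto as well.
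\end{proof}

We fix $U$ from now on.
The obstruction to amalgamation will be expressed through the following notion.

\begin{definition}
Let $N'\subseteq N\subseteq U_0$ be closed normal subgroups of $U$, and let $\pi:U\to U/N'$ be the projection.
The pair $(N,N')$ is \emph{rigid} if every morphism $U\to U/N'$ that induces the projection to $U/N$ is conjugate to $\pi$ by an element of $N$.
Let $\Aut_N(U)$ be the group of automorphisms of $U$ that induce the identity on $U/N$.
Let $\Out_N(U)$ be its quotient by the conjugations by elements of $N$.
\end{definition}

By Lemma \ref{U}, the morphisms in this definition are the maps $\pi\alpha$ with $\alpha\in\Aut_N(U)$.
Hence $(N,1)$ is rigid if and only if $\Out_N(U)=1$, and a rigid pair stays rigid when $N'$ is enlarged.
If $V=N/N'$ is abelian, they are also the maps $u\mapsto c(u)\pi(u)$ with $c:U\to V$ a cocycle.
In that case $(N,N')$ is rigid if and only if $H^1(U,V)=0$.

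For virtually polycyclic groups, we will find non-rigid pairs inside finite quotients.
We use the classical facts that these groups are finitely presented and residually finite and have Noetherian integral group rings, together with the following theorem.

\begin{fact}[Jategaonkar \cite{Ja}, Roseblade \cite{Ro}]\label{JR}
If $G$ is virtually polycyclic, then in every finitely generated $\Z G$-module the submodules of finite index have zero intersection.
\end{fact}

Call a module \emph{locally finite} if its finitely generated submodules are finite.
It follows that an essential extension $I$ of a locally finite $\F_pG$-module $L$ is locally finite.
Indeed, if $S\subseteq I$ is finitely generated, then $S\cap L$ is finite.
So some submodule of finite index in $S$ meets $L$ trivially, and it must be zero.

\begin{lemma}\label{resfin}
Let $G$ be virtually polycyclic and let $E$ be a minimal cover.
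Then $E$ is topologically finitely generated, $E_0$ is pronilpotent, and every open subgroup of $E_0$ contains an open subgroup that is normal in $E$.
The open normal subgroups of finite index in $E$ have trivial intersection.
\end{lemma}

\begin{proof}
By minimality, lifts of generators of $G$ generate a dense subgroup.
By the Frattini argument, the normaliser of a Sylow subgroup of $E_0$ is a subcover, and hence equals $E$.
So $E_0$ is pronilpotent.

Suppose first that $E_0$ is abelian of exponent $p$, and let $D=\Hom(E_0,\F_p)$.
The extension $E$ has a class in
$$H^2(G,E_0)=\operatorname{Ext}^2_{\F_pG}(D,\F_p).$$
It is represented by a map $f:D\to I^2$, where $I^0\to I^1\to\cdots$ is the minimal injective resolution of $\F_p$.
The class restricts to zero on $\ker f$, so the quotient of $E$ by the annihilator of $\ker f$ splits over $G$.
This quotient is minimal, and thus $\ker f=0$.
Each $I^j$ is locally finite by the observation above, so $D$ is locally finite.

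In general, let $K\subseteq E_0$ be open and normal in $E$.
Then $E/\ol{K^p[K,K]}$ is a minimal cover of the virtually polycyclic group $E/K$.
By the previous paragraph, every character $K\to\F_p$ has a finite $E$-orbit, so its kernel contains an open subgroup that is normal in $E$.
Every open normal subgroup of $E_0$ is reached from $E_0$ by a finite chain of normal subgroups with prime indices.
Induction along the chain gives the third claim.
The last claim follows, since each $E/K$ is residually finite.
\end{proof}

\begin{lemma}\label{nonrigid}
Let $G$ be virtually polycyclic, and let $N\subseteq U_0$ be a non-trivial closed normal subgroup of $U$.
Then $U$ has an open normal subgroup $U_2$ of finite index such that $(N,N\cap U_2)$ is not rigid.
\end{lemma}

\begin{proof}
Choose an open normal subgroup $U'$ of finite index that does not contain $N$.
Put $U_1=NU'$ and $Q=U/U_1$.
The group $U_1/U'$ is a non-trivial nilpotent quotient of $N$, so for some prime $p$ there is a character $U_1\to\F_p$ that is non-trivial on $N$.
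Let $U_2$ be the intersection of the kernels of all characters $U_1\to\F_p$.
Since $U_1$ is topologically finitely generated, $Y=U_1/U_2$ is a finite $\F_pQ$-module.
It contains the non-zero submodule $V=N/(N\cap U_2)$.

We show that $H^1(U,V)\neq0$.
The functor $H^1(U,-)$ is right exact on finite $\F_pQ$-modules: if $V'\to V''$ is onto, then cocycles lift, by projectivity applied to $V'\rtimes U\to V''\rtimes U$.
Therefore
$$H^1(U,V)\cong H^1(U,\F_pQ)\otimes_{\F_pQ}V.$$
By Shapiro's lemma, the right module $H^1(U,\F_pQ)$ is $\Hom(U_1,\F_p)=Y^*$.
The dual of $Y^*\otimes_{\F_pQ}V$ is $\Hom_{\F_pQ}(V,Y)$, which contains the inclusion and so is non-zero.
\end{proof}

For commuting automorphisms everything can be made explicit.
Let $P$ be the free pronilpotent group of rank $n\ge1$, that is, the product over all primes $p$ of the free pro-$p$ groups of rank $n$.
Write $[P,P]$ for its closed commutator subgroup.

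\begin{lemma}\label{Zn}
Let $G=\Z^n$.
Then $U$ is the preimage of $\Z^n$ under $P\to\hat\Z^n$, with $U_0=[P,P]$ as an open subgroup.
A pair $(N,N')$ is rigid only if $N=N'$.
\end{lemma}

\begin{proof}
Let $E$ be this preimage.
Any lifts of the basis of $\Z^n$ generate $P$ topologically, so the commutator subgroup of the group they generate is dense in $[P,P]$.
Thus $E$ is minimal, and there is a surjection $U\to E$.
Choose $u_1,\ldots,u_n\in U$ above the free generators of $P$.
They generate a dense subgroup of $U$.
Let $Q$ be a finite quotient of $U$.
By minimality, the image of $U_0$ lies in the Frattini subgroup of $Q$.
As it contains $[Q,Q]$, the group $Q$ is nilpotent.
So there is a homomorphism $P\to Q$ such that $U\to P\to Q$ agrees with the quotient map on the $u_i$, and hence everywhere.
By Lemma \ref{resfin}, $U\to E$ is injective.

Suppose $N'\neq N$.
By Lemma \ref{resfin}, $U/N'$ has a finite quotient $Q$ in which the image $N_Q$ of $N$ is non-trivial.
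Since $Q$ is nilpotent, $[N_Q,Q]\neq N_Q$.
This gives $N''\supseteq N'$ such that $N/N''\cong\F_p$ with trivial action.
Now $H^1(U,\F_p)\neq0$, so neither $(N,N'')$ nor $(N,N')$ is rigid.
\end{proof}

\section{The framework}

\noindent
A \emph{$G$-field} is a field with an action of $G$, not necessarily faithful.
A \emph{model} is a $G$-field with no proper algebraic $G$-field extension; these are called algebraically maximal in \cite{HK}.
For a perfect $G$-field $K$, put
$$\Pi(K)=\{(g,\alpha)\in G\times\Aut(\ol K)\ |\ \alpha\text{ acts on }K\text{ as }g\}.$$
This is a cover of $G$ with kernel $\Gal(\ol K/K)$.
By Galois theory, its subcovers correspond to the algebraic $G$-field extensions of $K$ inside $\ol K$.
An action always extends to the perfect closure.
Hence $K$ is a model if and only if $K$ is perfect and $\Pi(K)$ is minimal.

Every $G$-field extension $B$ of a model $A$ is regular.
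So $B\otimes_AC$ is a domain for every field $C\supseteq A$, and if $B$ is perfect, then restriction $\Pi(B)\to\Pi(A)$ is onto.
Conversely, a relatively algebraically closed $G$-subfield $A$ of a model $B$ is a model, because $\Pi(A)$ is an image of $\Pi(B)$.

Tensor products give amalgamation over models.
As in \cite[Section 3]{HK}, we therefore have a monster model $\M$ over any given prime model.
Let $\kappa$ be a large strong limit cardinal, and let \emph{small} mean of size less than $\kappa$.
We use two properties of $\M$.
\begin{itemize}
\item Every small $G$-field extension of a small model $A\subseteq\M$ embeds into $\M$ over $A$. The image can be taken algebraically independent over $A$ from any given small set.
\item Isomorphisms between small models in $\M$ extend to automorphisms of $\M$.
\end{itemize}
Models other than $\M$, and tuples, will always be small.
We write $\acl(X)$ for the least model in $\M$ containing $X$, and $a\da_Ab$ if $\acl(Aa)$ and $\acl(Ab)$ are algebraically independent over $A$.
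Types are orbits under automorphisms of $\M$.
For $G=\Z^n$ this is the setting of an FCA-class, and types are the same as existential types \cite[Lemma 3.14]{HK}.

Although the action of $G$ may not extend to an algebraic closure, an action of $U$ always does.
A \emph{$U$-field} is a field with an action of $U$ in which all stabilisers are open.
A $U$-field $L$ is a Galois extension of the $G$-field $L^{U_0}$, and $U_0$ maps onto the Galois group.

\begin{lemma}\label{extend}
\begin{enumerate}[(i)]
\item The structure of a $U$-field $L$ extends to $\ol L$.
\item If $\Omega$ is an algebraically closed $U$-field, then $\Omega^{U_0}$ is a model. For a model $B$, the $U$-field structures on $\ol B$ that give back $B$ in this way correspond to the morphisms $U\to\Pi(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the pairs $(u,\alpha)$ with $u\in U$ and $\alpha\in\Aut(\ol L)$ extending the action of $u$ form a cover that maps onto $U$.
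Take a section.
For (ii), the field $\Omega^{U_0}$ is perfect and $\Pi(\Omega^{U_0})$ is an image of $U$, hence minimal.
Conversely, every morphism $U\to\Pi(B)$ is onto, so the fixed field of $U_0$ is $B$.
\end{proof}

\begin{definition}
A model $A$ is \emph{full} if the cover $\Pi(A)$ is isomorphic to $U$.
\end{definition}

If $A$ is full and $B\supseteq A$ is a model, then $\Pi(B)\to\Pi(A)$ is an isomorphism by Lemma \ref{U}.
So $B$ is full and $\ol B=B\otimes_A\ol A$.

\begin{lemma}\label{exfull}
Every model $A\subseteq\M$ is contained in a small full model in $\M$.
\end{lemma}

\begin{proof}
We use the classical realisation of profinite groups as Galois groups (see \cite[Chapter 1]{FJ}).
Make $\ol A$ a $U$-field by a morphism $U\to\Pi(A)$.
Adjoin an indeterminate for each coset $uK$, where $K$ ranges over the open subgroups of $U_0$, and let $U$ permute these by left multiplication.
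Extend the action to the algebraic closure $\Omega$.
It is faithful on $U_0$, so the surjection $U\to\Pi(\Omega^{U_0})$ is injective.
Embed $\Omega^{U_0}$ into $\M$ over $A$.
\end{proof}

In particular $\M$ is full, and we identify $U$ with $\Pi(\M)$.
This makes $\ol\M$ a $U$-field.
For a model $A\subseteq\M$, we take $\ol A$ inside $\ol\M$ and put
$$N_A=\Gal(\ol\M/\M\ol A).$$
Then $\Pi(A)=U/N_A$.
So $A$ is full if and only if $N_A=1$, that is, if and only if $\ol\M=\M\ol A$.

The field $\ol\M$ is itself a monster model for $U$-fields.

\begin{lemma}\label{homog}
Let $\Omega\subseteq\ol\M$ be a small algebraically closed $U$-subfield.
\begin{enumerate}[(i)]
\item Every small $U$-field $L\supseteq\Omega$ embeds into $\ol\M$ over $\Omega$. The image can be taken algebraically independent over $\Omega$ from any given small set.
\item Every $U$-embedding $h:\Omega\to\ol\M$ extends to an automorphism of $\ol\M$ that commutes with $U$.
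\end{enumerate}
\end{lemma}

\begin{proof}
Choose a full model $B\subseteq\M$ such that $\ol B$ contains $\Omega$ and the given set.
For (i), extend the diagonal action on $L\otimes_\Omega\ol B$ to the algebraic closure $L'$ of its fraction field.
Embed $C=(L')^{U_0}$ into $\M$ over $B$.
Since $L'=C\otimes_B\ol B$ and $\ol\M=\M\otimes_B\ol B$, with $U$ acting diagonally, this extends to a $U$-embedding of $L'$ over $\ol B$.

For (ii), use (i) to extend $h$ to $\ol B$.
The model $h(B)$ is full, and the restriction of $h$ to $B$ extends to an automorphism $f$ of $\M$.
Then $f\otimes h$ is the required automorphism of $\M\otimes_B\ol B$.
\end{proof}

\begin{lemma}\label{ec}
If $G$ is virtually polycyclic, then every existentially closed $G$-field $A\subseteq\M$ is a full model.
\end{lemma}

\begin{proof}
Clearly $A$ is a model.
Let $K\subseteq U_0$ be open and normal in $U$.
Put $H=U/K$ and $d=|H_0|$.
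The fixed field of $K$ in $\ol\M$ shows that $\M$ has the following property.
There are a monic polynomial $f$ of degree $d$ and an action of $H$ on the ring $\M[x]/(f)$, extending the action of $G$ on $\M$, such that $h(x)-x$ is a unit whenever $1\neq h\in H_0$.

Such an action is given by the images of $x$ under generators of $H$, and $H$ is finitely presented.
So the property is expressed by an existential sentence, and $A$ has it too.
Let $L$ be the resulting $A$-algebra.
The group $H_0$ acts freely on the non-empty set of $A$-homomorphisms $L\to\ol A$.
That set has at most $d$ elements, so the action is also transitive.
Fix one such homomorphism $\phi$.
For $(g,\alpha)\in\Pi(A)$, there is a unique $h\in H$ above $g$ with $\alpha\phi=\phi h$.
This defines a morphism $\Pi(A)\to U/K$.

There are only finitely many such morphisms for each $K$, because $\Pi(A)$ is topologically finitely generated.
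By Lemma \ref{resfin}, $U=\varprojlim U/K$.
Compactness now gives a morphism $\Pi(A)\to U$, and it is an isomorphism by Lemma \ref{U}.
\end{proof}

\section{Independence}

\noindent
We formulate amalgamation in terms of systems of fields.
The same definition will be used for models, for algebraically closed fields, and for algebraically closed $U$-fields, with the corresponding embeddings.

\begin{definition}
Let $W$ be a family of subsets of $[k]$ that is closed under subsets and contains the singletons.
An \emph{independent system} over $A$ consists of small fields $B_w$ for $w\in W$, with $B_\emptyset=A$, and commuting embeddings $B_v\to B_w$ for $v\subseteq w$.
We require that in each $B_w$ the images of the $B_i$, $i\in w$, are algebraically independent over $A$, and that $B_w$ is algebraic over their composite.

A \emph{solution} is a compatible family of embeddings of the $B_w$ into a single field, in which $B_1,\ldots,B_k$ are algebraically independent over $A$.
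We say \emph{$k$-amalgamation} holds over a model $A$ if every independent system of models over $A$, indexed by the proper subsets of $[k]$, has a solution.
For $k=3$, we call such a system a \emph{triangle}.
\end{definition}

A solution of a system of models can always be moved into $\M$ over $A$.

\begin{definition}
The \emph{independence theorem holds over $A$} if the following is true.
Let $p_{ij}(x_i,x_j)$, $1\le i<j\le3$, be types over $A$ of independent pairs of tuples, which agree on each $x_i$.
Then $p_{12}\cup p_{13}\cup p_{23}$ has a realisation $(a_1,a_2,a_3)$ that is independent over $A$.
\end{definition}

\begin{remark}\label{finite}
This is equivalent to $3$-amalgamation.
The models generated by realisations of the $p_{ij}$ form a triangle, and conversely we can let $x_i$ enumerate the vertex $B_i$ of a triangle.

It is also enough to consider finite tuples.
Suppose a triangle has no solution.
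By compactness, finitely many formulae from the diagrams of the $B_{ij}$ and finitely many inequations expressing independence contradict the theory of $G$-fields.
Let $b_i$ list the elements of $B_i$ that occur in them.
Then the types of the pairs $(b_i,b_j)$ have no independent common realisation.
\end{remark}

The next lemma is in substance the algebraic part of \cite[(1.9)]{CH}.
We include a proof of the form that we need.

\begin{lemma}\label{acf}
Every independent system $(K_w)_{w\in W}$ of algebraically closed fields has a solution.
For any two solutions, there is a unique isomorphism between the composites of the $K_w$ that carries one to the other.
\end{lemma}

\begin{proof}
We use induction on $|W|$.
If no member of $W$ has more than one element, this is the existence and uniqueness of free composites over an algebraically closed field.
Otherwise take a maximal $w\in W$ with $|w|\ge2$.
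Let $L$ be the composite in a solution for $W\setminus\{w\}$.
By uniqueness for the proper subsets of $w$, the composite $D$ of the $K_v$ with $v\subsetneq w$ is the same in $L$ and in $K_w$.
Since $K_w$ is algebraic over $D$, it embeds into $\ol L$ over $D$.
This proves existence.

For uniqueness, it suffices to show that in any solution $K_w$ and $L$ are linearly disjoint over $D$.
Suppose $\sum c_j\ell_j=0$, with $c_j\in K_w$, $\ell_j\in L$ and $\ell_1\neq0$.
We may assume that the $\ell_j$ lie in the ring generated by a finite set $Z\subseteq\bigcup_{v\neq w}K_v$.
Let $t$ be a transcendence basis over $K_\emptyset$ of the composite of the $K_i$, $i\notin w$.
It is algebraically independent over $K_w$.
For each $y\in Z$, choose $v\ne w$ with $y\in K_v$, and a non-trivial equation for $y$ over $K_{v\cap w}[t]$.
Choose also an equation for $\ell_1^{-1}$ over $K_w[t]$.

Specialise $t$ into $K_\emptyset$ so that no leading coefficient of these equations vanishes.
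By integrality, this extends to a $K_w$-homomorphism
$$\phi:K_w[t,Z,\ell_1^{-1}]\to K_w.$$
Each $\phi(y)$ is algebraic over its $K_{v\cap w}$, so lies in it.
Since $w$ is maximal, $v\cap w\neq w$.
Thus $\sum c_j\phi(\ell_j)=0$ with $\phi(\ell_j)\in D$ and $\phi(\ell_1)\neq0$.
\end{proof}

\begin{theorem}\label{git}
Let $G$ be any group.
\begin{enumerate}[(i)]
\item Every independent system of algebraically closed $U$-fields has a solution.
\item An independent system of models has a solution if and only if it is the system of $U_0$-fixed fields of an independent system of algebraically closed $U$-fields.
\item Every independent system of models over a full model has a solution.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), take a solution $(f_w)$ in pure fields, with composite $L$.
For $u\in U$, the maps $f_w\circ u$ form another solution.
By Lemma \ref{acf}, the actions on the members of the system extend to an action on $L$, and its stabilisers are open.

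In (ii), one direction follows by passing from $L$ to $L^{U_0}$.
For the other, move a solution into $\M$ and take algebraic closures in $\ol\M$.

For (iii), let $(B_w)$ be a system over a full $A$.
The fields $B_w\otimes_A\ol A$ are algebraically closed, and $U\cong\Pi(A)$ acts on them diagonally.
So (ii) applies.
\end{proof}

We now turn to systems without a solution.
The following lemma converts a non-rigid pair into such a system.

\begin{lemma}\label{twist}
Let $k\ge3$, and let $B_1,\ldots,B_k\subseteq\M$ be models that contain $A$ and are independent over it.
Put $B_w=\acl(A\cup\bigcup_{i\in w}B_i)$ and $v=[k-2]$.
Suppose that
\begin{itemize}
\item $(N_A,N')$ is not rigid;
\item $N'$ contains $N_{B_v}$, $N_{B_{k-1}}$ and $N_{B_k}$;
\item $N_{B_w}=N_A$ for all $w\subsetneq v$.
\end{itemize}
Then we can replace $B_{[k-1]}$ by another model so that the system $(B_w)_{w\subsetneq[k]}$ has no solution.
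\end{lemma}

\begin{proof}
Let $\pi:U\to U/N'$ be the projection.
Choose $\alpha\in\Aut_{N_A}(U)$ such that $\pi\alpha$ is not conjugate to $\pi$ under $N_A$.
Consider the fields $\ol{B_w}$ for $w\subsetneq[k-1]$.
Let $u\in U$ act on $\ol{B_v}$ as $\alpha(u)$, and keep the old action on the others.
These actions are compatible, since $N_A$ acts trivially on $\ol{B_w}$ for $w\subsetneq v$.
By Lemmas \ref{acf} and \ref{extend}, they extend to a new $U$-field structure on $\ol{B_{[k-1]}}$.
Let $B'$ be its $U_0$-fixed field.
As $\alpha$ is a morphism over $G$, the model $B'$ contains each $B_w$, $w\subsetneq[k-1]$, as a $G$-subfield.
We replace $B_{[k-1]}$ by $B'$.

To see that there is no solution, we introduce an invariant.
For a model $C\supseteq A$, choose $\ol C\supseteq\ol A$.
Let $X(C)$ be the set of morphisms $\Pi(C)\to U/N'$ over $\Pi(A)=U/N_A$, taken up to conjugation by $N_A$.
An $A$-embedding $C\to C'$ extends to an $\ol A$-embedding $\ol C\to\ol{C'}$, which gives a surjection $\Pi(C')\to\Pi(C)$.
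A different extension changes this surjection by conjugation by an element of $\Gal(\ol C/C\ol A)$, and our morphisms send such elements into $N_A/N'$.
So $X$ is a functor, and all the maps $X(C)\to X(C')$ are injective.

The projections onto $U/N'$ define elements $x_v\in X(B_v)$, $x_{k-1}\in X(B_{k-1})$ and $x_k\in X(B_k)$.
The elements $x_v$ and $x_k$ have the same image in $X(B_{v\cup\{k\}})$, and $x_{k-1}$ and $x_k$ have the same image in $X(B_{\{k-1,k\}})$.
Neither of these two models was changed.
So in a solution, $x_v$ and $x_{k-1}$ have the same image in $X(\M)$, and by injectivity also in $X(B')$.
Compose their images in $X(B')$ with the morphism $U\to\Pi(B')$ given by the new action.
We obtain $\pi\alpha$ and $\pi$, which are not conjugate, a contradiction.
\end{proof}

We can now say exactly what should replace niceness.

\begin{theorem}\label{side}
Let $G$ be any group.
Let $B_1,B_2\subseteq\M$ be models that contain $A$ and are independent over it, and let $B_{12}=\acl(B_1B_2)$.
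The following are equivalent:
\begin{enumerate}[(i)]
\item every triangle over $A$ that has $B_1,B_2\subseteq B_{12}$ as a side has a solution;
\item the pair $(N_A,N_{B_1}N_{B_2})$ is rigid.
\end{enumerate}
If $G=\Z^n$, they hold if and only if $B_1\ol A$ is relatively algebraically closed in $\ol{B_2}B_{12}$.
\end{theorem}

\begin{proof}
Write $N_i=N_{B_i}$.
If (ii) fails, choose a full model $C\supseteq A$ independent from $B_{12}$ over $A$.
Lemma \ref{twist}, applied to the sequence $B_1,C,B_2$ and to $N'=N_1N_2$, shows that (i) fails.

Assume (ii), and consider a triangle with the given side.
Choose algebraic closures with $\ol A\subseteq\ol{B_3}\subseteq\ol{B_{i3}}$ for $i=1,2$.
By projectivity, the action of $U$ on $\ol A$ lifts to a morphism $U\to\Pi(B_3)$, and this lifts to morphisms $U\to\Pi(B_{i3})$.
Extend $B_i\to B_{i3}$ to an $\ol A$-embedding $j_i:\ol{B_i}\to\ol{B_{i3}}$.
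Pulling back the action along $j_i$ gives a morphism $\phi_i:U\to U/N_i$ over $U/N_A$.

Composing $j_i$ with an element of $N_A$ conjugates $\phi_i$.
By (ii), we may thus assume that both $\phi_i$ induce the projection to $U/N_1N_2$.
Then $(\phi_1,\phi_2)$ takes values in
$$U/N_1\times_{U/N_1N_2}U/N_2\cong U/(N_1\cap N_2),$$
so it lifts to a morphism $\alpha:U\to U$.
Let $u$ act on $\ol{B_{12}}$, $\ol{B_1}$ and $\ol{B_2}$ as $\alpha(u)$.
We now have a triangle of algebraically closed $U$-fields, and Theorem \ref{git} gives (i).

For $G=\Z^n$, Lemma \ref{Zn} shows that (ii) means $N_A=N_1N_2$.
This says that restriction maps the absolute Galois group $N_2/N_{B_{12}}$ of $\ol{B_2}B_{12}$ onto the absolute Galois group $N_A/N_1$ of $B_1\ol A$.
That is the stated condition.
\end{proof}

The last condition is the one that Hyttinen and Kangas derive from niceness in \cite[Lemma 4.6]{HK}.
Theorem \ref{side} shows that it cannot be weakened when the variables enumerate models.

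To apply Lemma \ref{twist} for $k>3$, we need independent models that acquire a prescribed Galois extension only when all of them are put together.

\begin{lemma}\label{together}
Let $A\subseteq\M$ be a model, let $m\ge1$, and let $U_2$ be an open normal subgroup of finite index in $U$.
There are models $B_1,\ldots,B_m\supseteq A$, independent over $A$, such that $N_{B_w}=N_A$ for $w\subsetneq[m]$ and $N_{B_{[m]}}\subseteq U_2$, where $B_w$ is as in Lemma \ref{twist}.
\end{lemma}

\begin{proof}
Choose $r\ge2$ and an action of $U$ on $[r]$ with kernel $U_2$.
The field of Hahn series with coefficients in $\ol A$ and exponents in the lexicographically ordered group $\Q^{mr}$ is algebraically closed.
The monomials given by the standard basis form $m$ tuples $t_1,\ldots,t_m$ of length $r$.
Let $\Omega_w$ be the algebraic closure of $\ol A(t_i:i\in w)$ in this field, and put $\Omega=\Omega_{[m]}$ and $t=(t_1,\ldots,t_m)$.

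Let $U$ act on series through their coefficients.
This action preserves each $\Omega_w$, and $N_A$ acts trivially.
The stabiliser in $U_0$ of an element of $\Omega$ is closed.
It has finite index because the element is algebraic over $A(t)$, so it is open.
Hence the composite $D$ of $\ol A(t)$ and the $\Omega_w$, $w\subsetneq[m]$, is a $U$-field.

Let $y_1,\ldots,y_r\in\Omega$ be the roots of
$$f(X)=X^r+s_1X^{r-1}+\cdots+s_r,\qquad (s_1,\ldots,s_r)=t_1+\cdots+t_m.$$
We claim that the Galois group of $f$ over $D$ is the symmetric group $S_r$.
This is true over $\ol A(t)$, and $D$ is normal over $\ol A(t)$.
So the group is normal in $S_r$, and it suffices to find a transposition in it.

For each $i$, the ring $\ol A[y,t]$ is the polynomial ring in $y$ and the $t_l$ with $l\neq i$.
Its $(y_1-y_2)$-adic valuation is therefore trivial on $\ol A(t_l:l\neq i)$.
The transposition of $y_1$ and $y_2$ lies in the inertia group of this valuation over $\ol A(t)$.
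Extend the valuation to a valuation $\nu$ of $\Omega$.
In a tower of normal extensions, inertia groups map onto inertia groups.
So the transposition extends to some $\gamma\in\Aut(\Omega/\ol A(t))$ with $\nu(\gamma x-x)>0$ whenever $\nu(x)\ge0$.
For $w\subsetneq[m]$, the valuation $\nu$ is trivial on $\Omega_w$ and $\gamma$ preserves $\Omega_w$, so $\gamma$ fixes it pointwise.
Thus $\gamma$ fixes $D$, which proves the claim.

Since $U$ fixes the coefficients of $f$, the claim lets us extend the action on $D$ to $D(y)$ so that $U$ permutes the roots as it permutes $[r]$.
Extend this new action to $\Omega$ by Lemma \ref{extend}, and embed $\Omega$ into $\ol\M$ over $\ol A$ by Lemma \ref{homog}.
The models $B_w=\Omega_w\cap\M$ are as required.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be virtually polycyclic, for example $G=\Z^n$, and let $A\subseteq\M$ be a model.
The following are equivalent:
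\begin{enumerate}[(1)]
\item the independence theorem holds over $A$;
\item $k$-amalgamation holds over $A$ for some $k\ge3$;
\item every independent system of models over $A$ has a solution;
\item $A$ is full.
\end{enumerate}
These conditions hold whenever $A$ is existentially closed.
\end{theorem}

\begin{proof}
Theorem \ref{git} gives (4)$\Rightarrow$(3), and Remark \ref{finite} gives (3)$\Rightarrow$(1)$\Rightarrow$(2).
Suppose $A$ is not full, and let $k\ge3$.
By Lemma \ref{nonrigid}, there is an open normal $U_2$ of finite index such that $(N_A,N_A\cap U_2)$ is not rigid.
Take $B_1,\ldots,B_{k-2}$ from Lemma \ref{together}.
Add full models $B_{k-1},B_k\supseteq A$ so that all $k$ models are independent over $A$.
Lemma \ref{twist}, with $N'=N_A\cap U_2$, shows that $k$-amalgamation fails.
The last statement is Lemma \ref{ec}.
\end{proof}

For $G=\Z$ we have $U_0=1$, so every model is full and we recover the theorem of \cite{CH}.
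With more automorphisms the picture changes.

\begin{corollary}\label{fails}
Let $G=\Z^n$ with $n\ge2$.
For every $k\ge3$, $k$-amalgamation fails over every algebraically closed model.
In positive characteristic, the prime model of every FCA-class is such a model.
\end{corollary}

\begin{proof}
If $A=\ol A$, then $N_A=[P,P]\neq1$ by Lemma \ref{Zn}.
The group $U_0$ is topologically generated by commutators of elements of $U$, so it fixes all roots of unity.
Hence $\M$ contains $\ol{\F_p}$ in characteristic $p$.
\end{proof}

\section{Lascar strong types}

\noindent
In this section $G$ is arbitrary and $A\subseteq\M$ is a model.
Two tuples have the same \emph{Lascar strong type} over $A$ if they are equivalent under every $\Aut(\M/A)$-invariant equivalence relation with fewer than $\kappa$ classes.
The \emph{Lascar group} $\Gal_L(A)$ is the quotient of $\Aut(\M/A)$ by the subgroup that preserves all Lascar strong types over $A$.

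Let $\Gamma_A$ be the group of automorphisms of $\ol\M$ that commute with $U$ and fix $\ol A$ pointwise.
Its elements restrict to automorphisms of $\M$ over $A$.

\begin{theorem}\label{lascar}
The Lascar strong types over $A$ are the orbits of $\Gamma_A$, and
$$\Gal_L(A)\cong\Out_{N_A}(U).$$
\end{theorem}

\begin{proof}
Each $f\in\Aut(\M/A)$ extends to some $\tilde f\in\Aut(\ol\M/\ol A)$, which is unique up to $N_A$.
Conjugation by $\tilde f$ is an element of $\Aut_{N_A}(U)$.
This defines a homomorphism
$$\theta:\Aut(\M/A)\to\Out_{N_A}(U),$$
whose kernel consists of the restrictions of elements of $\Gamma_A$.

Fix a full model $B$ with $A\subseteq B\subseteq\M$.
To see that $\theta$ is onto, take $\alpha\in\Aut_{N_A}(U)$ and let $u$ act on $\ol B$ as $\alpha(u)$.
By Lemma \ref{homog}, this $U$-field has an embedding $h$ into $\ol\M$ over $\ol A$.
The restriction of $h$ to $B$ extends to some $f\in\Aut(\M/A)$.
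Then $\tilde f=f\otimes h$ satisfies $\tilde f\alpha(u)=u\tilde f$, so $\theta(f)$ is the class of $\alpha^{-1}$.

Since $\ker\theta$ is normal and of small index, lying in the same $\Gamma_A$-orbit is an invariant equivalence relation with fewer than $\kappa$ classes.
Let $\sim$ be any such relation, and let $a$ and $b$ lie in one orbit $O$.
We show that $a\sim b$ by the usual argument with the independence theorem (cf.\ \cite{KP}).
By Lemma \ref{homog}, $O$ has elements independent over $A$ from any small set.
So we may assume $a\da_Ab$, and by the pigeonhole principle there are $c,c'\in O$ with $c\da_Ac'$ and $c\sim c'$.

Write $\Omega_x=\ol{\acl(Ax)}$.
Elements of $\Gamma_A$ identify both $\Omega_a$ and $\Omega_b$ with $\Omega_c$.
This gives a triangle of algebraically closed $U$-fields whose sides are $\Omega_{ab}$ and two copies of $\Omega_{cc'}$, glued along $\Omega_{c'}$.
Solve it by Theorem \ref{git}, and embed the solution into $\ol\M$ over $\Omega_{ab}$.
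We obtain a tuple $d$ such that $(a,d)$ and $(b,d)$ lie in the $\Gamma_A$-orbit of $(c,c')$, by Lemma \ref{homog}(ii).
Hence $a\sim d\sim b$, and the first claim is proved.

In particular, $\ker\theta$ preserves Lascar strong types.
Conversely, an automorphism that preserves them agrees on $B$ with an element of $\ker\theta$.
Since $N_B=1$, we have $\Aut(\M/B)\subseteq\ker\theta$.
So the automorphism lies in $\ker\theta$.
\end{proof}

Thus the Lascar strong type of $a$ over $A$ is the isomorphism type over $\ol A$ of the $U$-field $\Omega_a$ with the tuple $a$ named.
In this sense, Theorem \ref{git}(i) is a Generalised Independence Theorem for Lascar strong types, valid over every base and for every group.

\begin{corollary}\label{lascor}
The independence theorem holds over $A$ if and only if $\Out_{N_A}(U)=1$, and this holds if and only if every type over $A$ is a Lascar strong type.
If $G$ is virtually polycyclic, these conditions are equivalent to $A$ being full.
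\end{corollary}

\begin{proof}
If $\Out_{N_A}(U)=1$, then every pair $(N_A,N')$ is rigid, so every triangle has a solution by Theorem \ref{side}.
For the converse, apply that theorem with $B_1$ and $B_2$ full.
The rest follows from Theorems \ref{lascar} and \ref{main}.
\end{proof}

\begin{remark}
For $G=\Z^n$, an element of $\Aut_{N_A}(U)$ sends the free generators of $P$ to free generators, so it extends uniquely to $P$.
Hence $\Gal_L(A)$ is the group of automorphisms of $P$ that are the identity modulo $N_A$, divided by the conjugations by $N_A$.
When $A$ is algebraically closed, $N_A=[P,P]$.
\end{remark}

\section{Counterexamples}

\noindent
The failure in Corollary \ref{fails} can be seen by hand.

\begin{example}\label{explicit}
Let $\sigma_1,\ldots,\sigma_n$ generate $G=\Z^n$, where $n\ge2$.
Let $A$ be algebraically closed of characteristic not $2$, with trivial action.
On the rational function field $A(a)$, put $\sigma_1(a)=-a$ and $\sigma_2(a)=1/a$, and let the other generators fix $a$.
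Then $a$ is not a square in any $G$-field extension.
Indeed, if $s^2=a$, then $\sigma_1(s)=\iota s$ and $\sigma_2(s)=\pm1/s$ with $\iota^2=-1$, and so $\sigma_1\sigma_2(s)=-\sigma_2\sigma_1(s)$.

Let $B\supseteq A(a)$ be a model, let $L$ be the fraction field of $B\otimes_AB$, and let $a_1,a_2\in L$ be the two copies of $a$.
Since $B(\sqrt a)\otimes_AB(\sqrt a)$ is a domain, $a_1a_2$ is not a square in $L$.
Adjoin a square root $e$.
Put $\sigma_2(e)=1/e$, and let all other generators fix $e$.
These automorphisms commute, so we can embed $L(e)$ into $\M$ over $A$.

Now $a_1\da_Aa_2$, and $a_1$ and $a_2$ have the same type over $A$.
Let $p(x,y)$ be the type of the pair.
Suppose $(c_i,c_j)$ realises $p$ for $1\le i<j\le3$.
Then $c_ic_j$ has a square root $e_{ij}$ fixed by $\sigma_1$, and
$$e_{12}e_{13}e_{23}=\pm c_1c_2c_3\ne0.$$
But $\sigma_1$ fixes the left side and negates the right side.
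So $p(x_1,x_2)\cup p(x_1,x_3)\cup p(x_2,x_3)$ is inconsistent.
\end{example}

We turn to the second question of \cite{HK}.
By \cite[Definition 4.5]{HK}, the type over $A$ of an independent pair $(a,b)$ is \emph{nice} if the following holds.
For all finite $X\subseteq\acl(Aa)$ and $Y\subseteq\acl(Aab)$, there is a field automorphism $f$ of $\ol\M$ that fixes the algebraic closure of the field generated by $X$ pointwise and satisfies
$$f(Y)\subseteq\acl(Aa),\qquad f(Y\cap\acl(Ab))\subseteq A.$$

\begin{theorem}\label{nonice}
Let $G=\Z^n$ with $n\ge2$.
For every model $A\subseteq\M$, there are finite tuples $a\da_Ab$ whose type over $A$ is not nice.
\end{theorem}

\begin{proof}
Fix a prime $\ell$ different from the characteristic.
The field $\M$ contains the $\ell$-th roots of unity, as in the proof of Corollary \ref{fails}.
Its absolute Galois group $[P,P]$ has a quotient of order $\ell$.
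By Kummer theory, some $d\in\M$ is not an $\ell$-th power.

Adjoin to $\acl(Ad)$ indeterminates $x_g$ for $g\in G$.
Then adjoin elements $r_{g,c}$ for $g\in G$ and $c\in A$, subject to
$$r_{g,c}^{\,\ell}=g(d)(x_g+c).$$
The $x_g+c$ are distinct primes of the polynomial ring.
So the right sides are independent modulo $\ell$-th powers, and these relations define a field.
The group $G$ acts on it by $h(x_g)=x_{hg}$ and $h(r_{g,c})=r_{hg,h(c)}$.
Embed it into $\M$ over $\acl(Ad)$, and let $x$ be the indeterminate indexed by the identity.
Then for no $c\in A$ is $x+c$ an $\ell$-th power in $\M$.

Put $a=(d,x)$.
Choose $y\in\M$ whose $G$-conjugates are algebraically independent over $\acl(Aa)$, and put $b=y^\ell-x$.
Then $a\da_Ab$ and $y\in\acl(Aab)$.
If $f$ witnessed niceness for $X=\{x\}$ and $Y=\{b,y\}$, we would have $f(b)\in A$, $f(y)\in\M$ and $f(y)^\ell=x+f(b)$.
This is impossible.
\end{proof}

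So no base makes niceness automatic, although by Theorem \ref{main} every existentially closed base makes it unnecessary.
Our last two examples show that the assumption on $G$ in that theorem cannot be omitted.

\begin{example}\label{prufer}
Let $G=\Q_p/\Z_p$.
The cover $\Q_p$ is minimal, since its proper closed subgroups are compact.
To see that it is projective, it suffices to split a surjective morphism $E\to\Q_p$.
The sections over $p^{-j}\Z_p$ correspond to the elements above $p^{-j}$ that generate a pro-$p$ group.
These form a non-empty compact set for each $j$, and a point of the inverse limit is a section over $\Q_p$.

Thus $U=\Q_p$, and its only automorphism over $G$ is the identity.
By Corollary \ref{lascor}, the independence theorem holds over every model.
However, an algebraically closed field with trivial action is a model that is not full.
\end{example}

\begin{example}\label{free}
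Let $G=\Z\times F$, where $F$ is free on $b$ and $c$.
We show that the independence theorem fails over every countable model $A$, and in particular over every countable existentially closed one.

Take a non-periodic $\xi\in\{\pm1\}^\Z$ with $\xi_0=1$.
Let $S_\xi$ be the $\F_3$-vector space with basis $(e_j)_{j\in\Z}$, where $be_j=\xi_je_j$, $ce_j=e_{j+1}$, and the factor $\Z$ acts trivially.
The $e_j$ are common eigenvectors of the elements $c^{-i}bc^i$, and their systems of eigenvalues are the distinct shifts of $\xi$.
Hence $S_\xi$ is simple, and there are uncountably many isomorphism types among these modules.

The compact dual $V_\xi$ of $S_\xi$ has no non-zero proper closed submodule.
The group $H^1(F,V_\xi)$ maps onto $V_\xi/(b-1)V_\xi$, which is non-zero because $\xi_0=1$.
By the K\"unneth formula, both $H^1(G,V_\xi)$ and $H^2(G,V_\xi)$ are non-zero.
A non-split extension of $G$ by $V_\xi$ is a minimal cover, so there is an equivariant surjection $U_0\to V_\xi$.

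If this map kills $N_A$, then $S_\xi$ embeds into $\Hom(\Gal(\ol A/A),\F_3)$.
That module is countable, so it has only countably many simple submodules.
Hence for some $\xi$ the image of $N_A$ is non-zero, and so equals $V_\xi$.
Let $N'$ be the kernel of $N_A\to V_\xi$.
By inflation, $H^1(U,V_\xi)\neq0$.
So $(N_A,N')$ is not rigid, and Corollary \ref{lascor} applies.
\end{example}

\vspace{0.5cm}

\noindent
\textbf{Open questions}

\begin{enumerate}[1.]
\item If $G$ is finitely presented, does the independence theorem over a model force that model to be full?
\item For which groups $G$ is every existentially closed $G$-field full?
\end{enumerate}

\end{document}
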